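\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Analysis of Sequential Auctions with\\
Two Budget-Constrained Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bidders with budgets compete for identical items, which are sold one at a
time by first-price auctions. Huang, Devanur and Malec defined a canonical
outcome of this game and proved, by a joint induction on five properties, that
it is a subgame perfect equilibrium. We give a short proof. Instead of
computing a bidder's leftover money from her budget, we compute her budget from
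her leftover money. One recursion defines this inverse map, and the equilibrium
conditions reduce to two inequalities built into the recursion. The order of
sale, the decline of prices and the uniqueness of the equilibrium are derived
afterwards and play no part in the induction. We also point out that the
theorem requires infinitesimal overbids to be read as limits, as the original
proof reads them, and we give two versions that use no such bids.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When items are sold in sequence to bidders with budgets, the loser of a round
cares about its price: whatever the winner spends now cannot be used against
her later. This makes backward induction hard, because each round is followed
by a continuum of possible subgames, on which the utilities are neither linear
nor continuous.

The basic case has two agents, complete information, and $k$ identical items
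that are worth much more than the budgets. It was solved for every $k$ by
\citet{HDM}, henceforth HDM. They define a \emph{canonical outcome} by backward
induction, and their main theorem (Theorem 3.5 there) states that it is a
subgame perfect equilibrium. They also establish the following.
\begin{itemize}
\item Each agent's utility rises with her own budget and weakly falls with her
  opponent's.
\item Apart from ties, one agent makes all her purchases before the other makes
  any.
\item The price never goes up from one round to the next.
\item The equilibrium is the only one that passes a trembling-hand refinement.
\end{itemize}

In this paper we prove the main theorem from one lemma about real functions,
followed by a direct check of a single round. We then recover the remaining
properties. The model and the assumption on the values are those of HDM, and we
use none of their results. One rule of the model, the treatment of
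infinitesimal overbids, admits a literal reading under which the theorem is
false. We follow the reading used in HDM's proof, and explain the point in
Section~\ref{sec:prelim}.

\subsection{Related Work}

Sequential auctions of two items with budgets were analyzed by \citet{PS}, to
whom the critical prices used below go back, and by \citet{BK}. For any number
of items, the only earlier proof that we know is HDM's. Without budgets,
\citet{GS} showed that prices decline when there are two buyers, and
\citet{PST} constructed subgame perfect equilibria for any number of buyers.

The auction is also a bidding game in which the winner pays the bank, a
\emph{poorman} game in the terminology of \citet{LLPSU}. Zero-sum games of this
kind are solved through \emph{threshold budgets}: one computes how much money a
player needs to reach a goal, choosing the bid that balances winning the round
against losing it. See \citet{AMSTZ} for the discrete version. \citet{MKT}
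treat general-sum bidding games, but there the winner pays her opponent and
money has no value of its own.

Our recursion adapts threshold budgets to a game that is not zero-sum. Its key
inequality compares the two orders in which the agents can win one item each, a
device familiar from the two-buyer theory of \citet{GS}. From HDM we take the
division of the budgets into regions, the coin-tossing analysis of the
boundaries, and the observation that a price is set by one of two threats. Our
proofs of declining prices and of uniqueness are condensed forms of their
arguments.

\subsection{Techniques and Difficulties}

Each round behaves like a single-item auction provided that the continuation
utilities are monotone in the budgets. The difficulty is to carry monotonicity
from $k-1$ items to $k$. HDM do so by perturbing each budget and following the
first price. For this they need to know who wins first, and their proof of that
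uses declining prices and the equilibrium property. The result is a joint
induction on five statements, with more than twenty lemmas.

We change the variable. Suppose that agent 1 buys $m$ items and keeps an amount
$r$, after which agent 2 buys $n$ items at price $r$ each. The single number
$r$ determines both utilities. We ask which budget $X_{m,n}(r,y)$ agent 1 must
start with for this to happen, when agent 2 has budget $y$. In these
coordinates, a win by agent 1 changes neither $r$ nor $y$. The function
$X_{m,n}$ is given by the crossing of two monotone curves, and it inherits
monotonicity and continuity from them. The crossing also shows that agent 1
would keep at most $r$ if she gave up the first item. So she is willing to buy
first, and no separate argument about the order of sale is needed.

\paragraph{Organization}
Section~\ref{sec:prelim} describes the game and works through two items.
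Section~\ref{sec:general} defines the canonical outcome and states the results.
The whole proof of the main theorem is in
Sections~\ref{sec:pf-X}--\ref{sec:pf-spe}, and the rest of
Section~\ref{sec:proofs} draws consequences. Section~\ref{sec:future} lists
open questions, and Appendix~\ref{app:unique} treats the refinement.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Problem definition}
There are $k$ rounds, with one item for sale in each. We write $x$ and $y$ for
the current budgets of agents 1 and 2, and $-i$ for the opponent of agent $i$.
A \emph{state} consists of the budgets and the number of items left. In each
round the agents simultaneously bid amounts within their budgets. The higher
bidder gets the item and pays her bid, and a fair coin settles ties. The
utility of agent $i$ is $v_i$ per item won, plus her unspent money. Both
budgets lie in $[0,B]$, and
\[
  v_1,\,v_2>2^kB .
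\]
This assumption is inherited by every subgame. Since the number of rounds is
finite, a profile of state-dependent strategies is \emph{subgame perfect}
exactly when, in every state, neither agent gains by changing only her current
bid.

\paragraph{Infinitesimal bids}
For any amount $b$ below her budget, an agent may also bid $b+$. This bid beats
$b$ and loses to every larger amount. Its price is recorded as $b$, and both
agents value a win at $b+$ as the limit of wins at prices decreasing to $b$.

The limit matters. HDM's rules say that such a winner is charged $b$, but if
this means that her budget drops by exactly $b$, then the theorem fails. Take
$k=2$ and $(x,y)=(1,2)$. The canonical bids are both $1$, and agent 2 expects
$5/4$ items. Bidding $1+$ would give her the first item and a tie for the
second, hence $3/2$ items. HDM's proof (Section A.2.3 there) evaluates every
overbid at a strictly higher price or by a limit from the right, and we do the
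same. The canonical bids, prices and utilities are identical under the two
readings. Proposition~\ref{prop:ordinary} restates the theorem for auctions
with ordinary bids only.

\paragraph{Equilibrium refinement}
Following HDM, we apply the refinement to pure bids, one round at a time,
starting from the last. A random bid is \emph{completely mixed} if it gives
positive probability to every interval of feasible amounts. Convergence of bids
refers to their amounts, ignoring plus signs.

\begin{definition}[Semi-Trembling-Hand-Perfection]
An equilibrium pair of bids is \emph{semi-trembling-hand-perfect} if it is the
limit of a sequence of completely mixed pairs, along which each agent has best
replies that converge to her own bid.
\end{definition}

\subsection{Warm-up: Two items}

The following informal computation shows the method. Let $y/2<x\le y$, so that
each agent gets one item. Suppose that agent 1 buys first, at price $p$, and
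keeps $r$. Then $x=p+r$, and agent 2 pays $r$ for the second item. If agent 2
took the first item at price $p$ instead, agent 1 would pay $y-p$ for the
second and keep some $\rho$. Thus
\[
  x=p+r=(y-p)+\rho .
\]
Agent 2 is willing to bid up to $p$ for one of two reasons. Either she is
indifferent there, so that $p=r$, or any lower price would win her both items,
so that $\rho=0$. The two cases together give $x=\max\{2r,(y+r)/2\}$.
Inverting, we find the first price to be $x/2$ when $x\ge 2y/3$ and $y-x$
otherwise, as in Table 1 of HDM.

\section{General Case}
\label{sec:general}

\subsection{Canonical Outcome}

We recall HDM's construction. Let $U_i^{(k)}(x,y)$ be the expected utility of
agent $i$ in the canonical outcome with $k$ items, starting from $U_1^{(0)}=x$
and $U_2^{(0)}=y$.

\begin{definition}[Winning and Losing Utilities]
In a state with $k\ge1$ items, the utilities of winning and of losing the first
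item at price $q$ are
\begin{align*}
  W_1(q)&=v_1+U_1^{(k-1)}(x-q,y), & L_2(q)&=U_2^{(k-1)}(x-q,y),\\
  W_2(q)&=v_2+U_2^{(k-1)}(x,y-q), & L_1(q)&=U_1^{(k-1)}(x,y-q).
\end{align*}
Their limits from the right are written $W_i(q+)$ and $L_i(q+)$.
\end{definition}

\begin{definition}[Critical Prices]
Consider the prices $q\in[0,\min\{x,y\}]$, which both agents can pay. The
\emph{critical price} $p_i$ is the point of this interval such that
$W_i(q)>L_i(q)$ for $q<p_i$ and $W_i(q)<L_i(q)$ for $q>p_i$.
\end{definition}

\begin{quote}
\emph{Canonical outcome.} If $kx<y$, agent 1 bids $x$ and agent 2 bids $x+$,
and symmetrically if $ky<x$. We call these states \emph{lopsided}. In any other
state, if $p_i>p_{-i}$ then agent $i$ bids $p_{-i}+$ and her opponent bids
$p_{-i}$; if $p_1=p_2$ then both bid this price.
\end{quote}

Zero budgets need no analysis. If $x=0<y$, agent 2 takes every item for free.
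If $x=y=0$, each agent expects $k/2$ items.

\subsection{Budget Functions}

In the next lemma, $m$ and $n$ should be thought of as the numbers of items
that agents 1 and 2 will win, $p$ as the first price, and $\rho$ as what agent
1 would keep if she lost the first item. The lemma itself involves no game.

\begin{lemma}\label{lem:X}
There are continuous functions $X_{m,n}(r,y)$, for integers $m,n\ge0$, defined
for $0\le(n+1)r\le y$, with $X_{0,n}(r,y)=r$ and $X_{m,0}(r,y)=my+r$, such that
the following holds. For $m,n\ge1$,
\begin{equation}\label{eq:rec}
  X_{m,n}(r,y)\;=\;p+X_{m-1,n}(r,y)\;=\;X_{m,n-1}(\rho,\,y-p)
\end{equation}
for a unique pair $(p,\rho)$ with $p\le y$ and
\begin{equation}\label{eq:path}
  0\le\rho\le r,\qquad p+(n-1)\rho\ge nr\ \text{ with equality if }\rho>0 .
\end{equation}
Moreover, for all $m,n\ge0$:
\begin{enumerate}
\item[(a)] $X_{m,n}(0,y)=\frac{m}{n+1}\,y$ and $X_{m,n}(r,(n+1)r)=(m+1)r$;
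\item[(b)] $X_{m,n}$ is strictly increasing in $r$ and non-decreasing in $y$;
\item[(c)] $r+X_{m-1,n}(r,y)\le X_{m,n}(r,y)$ if $m\ge1$, and
  $X_{m,n}(r,y)\le X_{m,n-1}(r,y-r)$ if $n\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Properties of the Canonical Equilibrium}

Our goal is the following theorem of HDM.

\begin{theorem}\label{thm:main}
For any number of items, the canonical outcome is well defined and is a subgame
perfect equilibrium.
\end{theorem}

We prove it together with a formula for the utilities. For $m+n=k$, define
\begin{align*}
  C_{m,n}&=\{(x,y): my<(n+1)x\le(m+1)y\},\\
  C'_{m,n}&=\{(x,y): nx<(m+1)y\le(n+1)x\},\\
  T_{m,n}&=\{(mt,(n+1)t): t>0\}\qquad(m\ge1).
\end{align*}
The \emph{cone} $C'_{m,n}$ is the cone $C_{n,m}$ with the agents exchanged. The
\emph{tie ray} $T_{m,n}$ is the lower edge of $C_{m,n}$. As $x/y$ runs from $0$
to $\infty$, a pair of positive budgets passes through
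\[
  C_{0,k},\ C'_{0,k},\ T_{1,k-1},\ C_{1,k-1},\ C'_{1,k-1},\ \dots,\
  T_{k,0},\ C_{k,0},\ C'_{k,0}.
\]
By (a) and (b), each $(x,y)\in C_{m,n}$ has a unique \emph{parameter}
$r\in(0,\frac{y}{n+1}]$ with $X_{m,n}(r,y)=x$.

\begin{proposition}\label{prop:formula}
Let $m+n=k$.
\begin{enumerate}
\item[(i)] If $(x,y)\in C_{m,n}$ has parameter $r$, then
  $U_1^{(k)}=mv_1+r$ and $U_2^{(k)}=nv_2+y-nr$. The symmetric statement holds
  on $C'_{m,n}$.
\item[(ii)] If $(x,y)=(mt,(n+1)t)\in T_{m,n}$, then play follows the
  \emph{coin process}: both agents bid $t$ until one of them has no money, and
  the other takes the remaining items for free.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:mono}
$U_i^{(k)}$ is strictly increasing in the budget of agent $i$ and
non-increasing in that of her opponent. It is continuous at all positive
budgets off the tie rays. At a point $(x,y)$ of $T_{m,n}$, the pair of
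utilities has limit $(mv_1,\;nv_2+y)$ from within $C_{m,n}$, and limit
$((m-1)v_1+x,\;(n+1)v_2)$ from the other side.
\end{proposition}

\begin{proposition}\label{prop:order}
Prices are non-increasing along every canonical play. In $C_{m,n}$, if all coin
tosses go to agent 1, then she wins the first $m$ items and agent 2 wins the
last $n$ at price $r$ each. Other results of these tosses change neither the
sequence of prices nor the utilities.
\end{proposition}

\begin{proposition}\label{prop:ordinary}
Consider the auction in which no bids $b+$ are allowed.
\begin{enumerate}
\item[(i)] If a tie goes to the agent whose canonical bid carries a plus sign,
  and to a fair coin when neither does, then the canonical amounts form a
  subgame perfect equilibrium.
\item[(ii)] If all ties go to a fair coin, then for every $\epsilon>0$ one
  obtains a subgame perfect $\epsilon$-equilibrium by replacing each canonical
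  bid $p+$ with $p+\delta$, for a small enough $\delta>0$ depending on the
  state.
\end{enumerate}
\end{proposition}

Part (i) is an endogenous sharing rule in the spirit of \citet{SZ}. Part (ii)
is the interpretation of infinitesimal bids suggested by \citet{PST}.

\paragraph{Dependencies}
Lemma~\ref{lem:X} stands alone. Proposition~\ref{prop:formula} for $k$ items
implies Proposition~\ref{prop:mono} for $k$ items. These two give
Theorem~\ref{thm:main} and Proposition~\ref{prop:formula} for $k+1$ items.
Nothing else enters the induction.

\subsection{Uniqueness of equilibrium}

\begin{proposition}\label{prop:unique}
In every state, given canonical play in later rounds, the canonical bids are
semi-trembling-hand-perfect. Every semi-trembling-hand-perfect pair of bids
gives the canonical price and utilities. It also allocates the item in the
canonical way, unless both agents are indifferent about who wins it.
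\end{proposition}

By backward induction, the canonical outcome is thus the only one that survives
the refinement, up to ties that affect neither agent.

\section{Proofs}
\label{sec:proofs}

\subsection{Construction of the Budget Functions}
\label{sec:pf-X}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
We use induction on $m+n$. If $m=0$ or $n=0$, then (a)--(c) can be read off the
formulas. Let $m,n\ge1$.

The pairs $(p,\rho)$ that satisfy $p\le y$ and \eqref{eq:path} form the
polygonal path
\[
  (r,r)\;\longrightarrow\;(nr,0)\;\longrightarrow\;(y,0).
\]
On this path $n\rho\le y-p$, so the last term of \eqref{eq:rec} is defined. As
we move along the path, $p+X_{m-1,n}(r,y)$ is non-decreasing, while
$X_{m,n-1}(\rho,y-p)$ is strictly decreasing, by (b) on the first leg and by
(a) on the second. At the start, two applications of (c) give
\[
  r+X_{m-1,n}(r,y)\;\le\;r+X_{m-1,n-1}(r,y-r)\;\le\;X_{m,n-1}(r,y-r).
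\]
At the end the order is reversed, because $X_{m,n-1}(0,0)=0$. So the two
quantities agree at exactly one point of the path, and we define $X_{m,n}(r,y)$
to be their common value. The solution $(p,\rho)$ is unique and locally
bounded, and a limit of solutions is a solution. Hence it depends continuously
on $(r,y)$, and so does $X_{m,n}$.

Part (c) follows from \eqref{eq:rec}, since $p\ge r\ge\rho$. For (a),
substitution shows that the solution is $(\frac{y}{n+1},0)$ when $r=0$, and
$(r,r)$ when $y=(n+1)r$.

For (b), let $\tilde r\ge r$ and $\tilde y\ge y$, with solution
$(\tilde p,\tilde\rho)$. If $\tilde p\ge p$, then the middle term of
\eqref{eq:rec} does not decrease, and it strictly increases if $\tilde r>r$. If
$\tilde p<p$, then $\tilde y-\tilde p>y-p$, and the last term of \eqref{eq:rec}
strictly increases. For $\rho=0$ this follows from (a) and (b). For $\rho>0$ it
follows from (b), because
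$(n-1)\tilde\rho\ge n\tilde r-\tilde p>nr-p=(n-1)\rho$ forces
$\tilde\rho>\rho$.
\end{proof}

\subsection{Monotonicity and Continuity of Utility}
\label{sec:pf-mono}

We first estimate the expected utilities $u_1,u_2$ of the coin process on
$T_{m,n}$. Toss all $k$ coins in advance. If at least $m$ of them favor agent
1, the agents receive $m$ and $n$ items. Otherwise they receive $m-1$ and
$n+1$. Each event has probability at least $2^{-k}$, and $2^{-k}v_i>B$, so
\begin{equation}\label{eq:coin}
  (m-1)v_1+B<u_1<mv_1,\qquad nv_2+B<u_2<(n+1)v_2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mono}, given
Proposition~\ref{prop:formula} for the same $k$]
On the closure of $C_{m,n}$, the solution $r$ of $X_{m,n}(r,y)=x$ is unique and
hence continuous in $(x,y)$. By (b), it is strictly increasing in $x$ and
non-increasing in $y$. By (a), it vanishes on the lower edge. This gives
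monotonicity, continuity and the stated limits within each cone. On the ray
shared by $C_{m,n}$ and $C'_{m,n}$, both formulas leave each agent with
$\frac{x}{m+1}=\frac{y}{n+1}$, so they agree. On a tie ray, \eqref{eq:coin}
places each utility strictly between its two one-sided limits, so monotonicity
holds across the ray. Finally, the formula on $C_{0,k}$ remains valid for
$x=0<y$, and symmetrically for $y=0<x$. The value $kv_i/2$ at the origin lies
between the values on the two axes.
\end{proof}

\subsection{Subgame-Perfection of the Canonical Outcome}
\label{sec:pf-spe}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:formula}]
We use induction on $k$, the case $k=0$ being trivial. By
Proposition~\ref{prop:mono} for $k-1$ items, $W_i$ is strictly decreasing and
$L_i$ is non-decreasing. So the critical prices exist and are unique, and only
the first round remains to be checked. If $x=y=0$, there are no choices to
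make. Otherwise, up to exchanging the agents, there are three cases.

\paragraph{Case 1: $kx<y$}
Agent 2 wins at price $x$ in every round, so the utilities are $x$ and
$kv_2+y-kx$. This agrees with Proposition~\ref{prop:formula} on $C_{0,k}$ and
$C'_{0,k}$. Agent 1 cannot affect the round. Agent 2 does worse by paying more,
and also by losing the item, since $v_2>B$.

\paragraph{Case 2: $(x,y)=(mt,(n+1)t)\in T_{m,n}$}
By induction, a sale at price $t$ is followed by the rest of the coin process.
The first toss decides the final numbers of items when exactly $m-1$ of the
other $k-1$ tosses favor agent 1. Therefore
$W_1(t)-L_1(t)\ge2^{1-k}v_1-B>0$. Agent 1 can bid above $t$ only if $m\ge2$. A
win at such a price takes the state below $T_{m-1,n}$, so
\[
  W_1(t+)\le(m-1)v_1+B .
\]
If $m=1$ or $n=0$, then $t=\min\{x,y\}$. Otherwise $(x,y-t)\in T_{m,n-1}$, and
$L_1(t)>W_1(t+)$ by \eqref{eq:coin}. Either way $p_1=t$, and by symmetry
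$p_2=t$.

So both agents bid $t$, which proves Proposition~\ref{prop:formula}(ii). Agent
1 gets $u_1=\frac12(W_1(t)+L_1(t))$. A lower bid gives her $L_1(t)<u_1$, and a
higher bid gives at most $W_1(t+)$, which is less than $u_1$ by
\eqref{eq:coin}. The argument for agent 2 is symmetric.

\paragraph{Case 3: $(x,y)\in C_{m,n}$ with $m,n\ge1$}
Let $r>0$ be the parameter, and take $(p,\rho)$ from Lemma~\ref{lem:X}.
Equation \eqref{eq:rec} locates both states that can follow a sale at price
$p$. The state $(x-p,y)$ lies in $C_{m-1,n}$ and has parameter $r$. The state
$(x,y-p)$ lies in $C_{m,n-1}$ and has parameter $\rho$ if $\rho>0$, and it lies
on the lower edge $T_{m,n-1}$ of that cone if $\rho=0$. In particular,
$p<\min\{x,y\}$. Propositions~\ref{prop:formula} and~\ref{prop:mono} for $k-1$
items now give
\begin{align*}
  W_1(p)=W_1(p+)&=mv_1+r, & L_2(p)=L_2(p+)&=nv_2+y-nr,\\
  L_1(p+)&=mv_1+\rho, & W_2(p+)&=nv_2+y-p-(n-1)\rho .
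\end{align*}
So the two inequalities $\rho\le r$ and $p+(n-1)\rho\ge nr$ in \eqref{eq:path}
say exactly that
\begin{equation}\label{eq:ic}
  L_1(p+)\le W_1(p),\qquad W_2(p+)\le L_2(p).
\end{equation}
We also have $W_2(p)\ge L_2(p)$. Indeed, if $\rho>0$ then $W_2$ is continuous
at $p$, and \eqref{eq:path} gives equality. If $\rho=0$, then
$W_2(p)>nv_2+B\ge L_2(p)$ by \eqref{eq:coin}. Together with \eqref{eq:ic}, this
shows that $p_2=p$.

If $\rho<r$, then $W_1(p+)>L_1(p+)$. Hence $p_1>p$, and the canonical bids are
$p+$ and $p$. Any other bid gives agent 1 at most
$\max\{W_1(p),L_1(p)\}=W_1(p)$. Any other bid gives agent 2 at most
$\max\{W_2(p+),L_2(p+)\}=L_2(p)$.

If $\rho=r$, then $\rho>0$, all four functions are continuous at $p$, and
$W_i(p)=L_i(p)$ for both agents. Hence $p_1=p_2=p$ and both bid $p$. Neither
gains by losing at $p$ or by paying more.

In both situations the bids are an equilibrium, and the utilities are $W_1(p)$
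and $L_2(p)$. This is Proposition~\ref{prop:formula}(i).
\end{proof}

\subsection{Two-Phase Winner Sequence and Declining Prices}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
On a tie ray the prices are $t$ and then $0$, and with a zero budget they are
all $0$. So consider $C_{m,n}$, and suppose first that the tosses go to agent
1. By Cases 1 and 3, she wins $m$ items at the prices $q_m,\dots,q_1$, in this
order, where
\[
  q_j=X_{j,n}(r,y)-X_{j-1,n}(r,y)\ge r .
\]
She is left with $r$, and agent 2 buys the rest at that price.

We show that $q_m\ge q_{m-1}$, for all $m\ge2$ and all $(r,y)$, by induction on
$n$. If $n=0$, every $q_j$ equals $y$. Let $n\ge1$, and let $(p,\rho)$ solve
\eqref{eq:rec}, so that $p=q_m$. Put
\[
  q'_j=X_{j,n-1}(\rho,y-p)-X_{j-1,n-1}(\rho,y-p),\qquad
  \Delta_j=X_{j,n}(r,y)-X_{j,n-1}(\rho,y-p).
\]
Then $\Delta_0=r-\rho\ge0$, $\Delta_m=0$ and $\Delta_j-\Delta_{j-1}=q_j-q'_j$.
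For $j\ge1$, the solution of \eqref{eq:rec} for $X_{j,n}(r,y)$ has first
coordinate $q_j$ and lies on the same path as $(p,\rho)$. It comes strictly
later on that path exactly when $\Delta_j<0$. Hence
\[
  q_j>p\;\Longrightarrow\;\Delta_j<0\;\Longrightarrow\;q_j\ge p .
\]
Suppose that $q_{m-1}>p$. Then $\Delta_{m-1}<0=\Delta_m$, so $q'_m<p$. By
induction, $q'_j<p$ for all $j\le m$. The least $j$ with $\Delta_j<0$ satisfies
$j\ge1$ and $q_j\ge p>q'_j$. This gives $\Delta_{j-1}<\Delta_j<0$, a
contradiction.

Now allow arbitrary tosses. A coin is tossed only when $p=\rho=r$, so the
parameter never changes during play, and agent 2 pays $r$ whenever she wins. If
the first toss occurs at price $q_j=r$, then $q_1=\dots=q_j=r$. Agent 1
therefore spends $jr$ on her last $j$ items, and she never pays less than $r$.
So all further prices equal $r$, however the coins fall.
\end{proof}

The recursion also produces the ties that HDM call type II. Let $m,n\ge1$ and
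$r\le y-nr\le(1+\frac1m)r$. Then $X_{m,n}(r,y)=(m+1)r$, by induction on $m+n$:
the solution of \eqref{eq:rec} is $(r,r)$ if $n\ge2$, and
$(r,\,(m+1)r-m(y-r))$ if $n=1$. Thus near the upper edge of $C_{m,n}$, the
agents tie at $x/(m+1)$ until agent 1 has $m$ items or agent 2 has $n-1$. On
the edge itself, they tie until one of them has her full share.

\subsection{Ordinary Bids}

\begin{proof}[Proof of Proposition~\ref{prop:ordinary}]
A canonical bid $p+$ occurs only in Cases 1 and 3. In both, the winner's $W$
and the loser's $L$ are right-continuous at $p$. So charging exactly $p$ leaves
the utilities unchanged, and the deviations available in (i) are among those
checked above. For (ii), choose $\delta$ in each state so that these two
functions change by at most $\eta$ between $p$ and $p+\delta$. By induction on
$k$, the modified strategies give agent $i$ at least $U_i^{(k)}-k\eta$, and no
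deviation gives her more than $U_i^{(k)}+k\eta$. Take $\eta=\epsilon/(2k)$.
\end{proof}

\section{Conclusion and future directions}
\label{sec:future}

The canonical equilibrium is governed by the recursion \eqref{eq:rec}, and its
incentive constraints are the inequalities \eqref{eq:path}. The proof works
because one number, the leftover of the agent who buys first, determines both
utilities. Two questions suggest themselves.
\begin{itemize}
\item With three agents, or with values comparable to the budgets, is there a
  small set of final quantities from which the auction can be run backwards?
\item The functions $X_{m,n}$ are piecewise linear. How many pieces do they
  have, and can the first price be computed in time polynomial in $k$?
\end{itemize}

\appendix

\section{Semi-Trembling-Hand-Perfection of the Canonical Outcome}
\label{app:unique}

We prove Proposition~\ref{prop:unique}, referring to the three cases of
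Section~\ref{sec:pf-spe}. Let $p$ be the canonical price. If $p=0$, then one
agent has no money and the claim is trivial, so assume $p>0$. In a lopsided
state both agents prefer winning at every price up to $p=\min\{x,y\}$, so
$p_1=p_2=p$. Thus $p=\min\{p_1,p_2\}$ in every case.

\paragraph{Uniqueness}
Let $b$ be a bid whose amount exceeds $p_i$, and choose $b'$ strictly between
the two. The bid $b'$ is never worse than $b$, since $W_i(b)<W_i(b')$, and
$W_i(b')<L_i(c)$ for every opposing bid $c\ge b'$. It is strictly better
against every $c<b'$. So best replies to completely mixed bids, and their
limits, have amounts at most $p_i$. In an equilibrium the two amounts are
equal, for otherwise the winner would lower hers. Hence a
semi-trembling-hand-perfect pair has a common amount $q\le p$.

Suppose that $q<p$. An agent who is sure to lose gains by bidding slightly
above $q$. So does agent $i$ in a tie, if the tie is at $q+$ or if $W_i$ is
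continuous at $q$. The remaining possibility is a tie at $q$ in which both
$(x-q,y)$ and $(x,y-q)$ lie on tie rays for $k-1$ items. In Cases 1 and 2, the
first of these states is on no such ray. In Case 3, both ratios lie in
$(\frac{m-1}{n+1},\frac{m+1}{n}]$, where the only such ray is $T_{m,n-1}$. This
forces $q=0$ and $(x,y)\in T_{m,n-1}$. By Proposition~\ref{prop:mono}, bidding
$0+$ then gives agent 1 utility $mv_1+x$, and gives agent 2 utility $nv_2+y$.
Under the tie, one of them expects no more items than this, and pays a positive
amount with positive probability. She gains by deviating.

So $q=p$, and only the plus signs are left. In Case 3 with $\rho=r$, they
affect neither utility. In Case 1, and in Case 3 with $\rho<r$, the canonical
winner must win for sure, since she strictly prefers to and can do so by
bidding slightly more. In Case 2 nobody bids $t+$: against $t$ it is worse than
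bidding $t$, and against $t+$ it is worse than losing.

\paragraph{Existence}
Fix agent $i$, and let $c$ be her opponent's canonical bid. Take $\delta>0$ so
small that $W_i$ has no discontinuity within distance $\delta$ of $p$, except
possibly at $p$. We choose a random bid $\tau$ for the opponent, and an
interval $J$ of bids for agent $i$.
\begin{itemize}
\item Suppose that $U_i^{(k)}=L_i(c)$. Let $\tau$ be $p-\delta$ with
  probability $\delta$, and $c$ otherwise. Let
  $J=[(p-\delta)+,\;p-\delta/2]$. The bid $(p-\delta)+$ is a best reply to both
  values of $\tau$. Every bid outside $J$ is worse by a fixed margin against
  $p-\delta$, because $W_i$ is strictly decreasing and
  $W_i(p-\delta)>L_i(p-\delta)$.
\item Otherwise, let $\tau=c$. Let $J=\{p\}$ in Case 2, and let
  $J=[p+,\;p+\delta]$ if agent $i$ is the canonical winner. By the inequalities
  of Section~\ref{sec:pf-spe}, every bid outside $J$ is worse than her
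  canonical bid by a fixed margin.
\end{itemize}
Now mix a uniformly distributed bid into $\tau$, with a positive weight that is
below $\delta$ and small compared with the margin. The result is completely
mixed. The payoff of agent $i$ against it is bounded, and is continuous on $J$,
so best replies exist and lie in $J$. Letting $\delta\to0$ gives the required
sequence. \qed

\end{document}
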